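\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,theorem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\qed}{\ifhmode\unskip\nobreak\fi\quad\ensuremath\square}
\newenvironment{proof}{\par\noindent\textbf{Proof}\\}{\qed\par\medskip}

{\theorembodyfont{\slshape}\newtheorem{prop}{Proposition}}
{\theorembodyfont{\slshape}\newtheorem{thm}[prop]{Theorem}}
{\theorembodyfont{\slshape}\newtheorem{cor}[prop]{Corollary}}
{\theorembodyfont{\slshape}\newtheorem{lemma}[prop]{Lemma}}

\title{Residues of modular symbols with a single prime denominator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Mazur and Rubin conjectured that the modular symbols at the fractions $a/q$ become equidistributed modulo a prime $p$ as $q \to \infty$. We prove a large sieve inequality for these symbols which holds for every large prime $q$, with no average over $q$ and no exceptional denominators. It implies equidistribution, to any fixed accuracy, modulo all but $O(\log\log P)$ of the primes $p \leq P$. It also bounds the frequency of every residue class to every fixed modulus, within a power of a logarithm of the conjectured value. We do not prove the conjecture itself, since the few exceptional primes may depend on $q$.
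\end{abstract}

\tableofcontents

\section{Introduction}

Let $N$ be a positive integer, and let $\Gamma = \Gamma_0(N)$ act on the upper half plane $\HH$. In this section we recall the definition of modular symbols, describe what is expected of their residues, and state our result.

\subsection*{Modular symbols}

Let $f_1, \ldots, f_d$ be cusp forms of weight $2$ for $\Gamma$. Define $\lambda \colon \HH \cup \PP^1(\Q) \to \R^d$ by
\[ \lambda(z) = \left( \mathrm{Re} \int_{i\infty}^{z} 2\pi i f_k(\tau) \, d\tau \right)_{1 \leq k \leq d}. \]
For $\gamma \in \Gamma$ the difference $h(\gamma) = \lambda(\gamma z) - \lambda(z)$ is independent of $z$, and $h$ is a homomorphism which vanishes on parabolic elements. We assume throughout that
\[ h(\Gamma) = \Z^d . \]

\noindent\textbf{Definition:} Let $q$ be a prime not dividing $N$, and let $a \in \F_q^*$. The \textsl{modular symbol} at $a/q$ is
\[ m_q(a) = \lambda(a/q) - \lambda(0) . \]
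It lies in $\Z^d$, because $a/q$ belongs to the $\Gamma$-orbit of $0$.

\medskip

For example, the newform of an elliptic curve over $\Q$ gives the plus and the minus symbol ($d=1$), up to a constant shift and scaling. It also gives the full symbol, with values in the period lattice ($d=2$). If $X_0(N)$ has genus $g \geq 1$, we may take $d = 2g$, and then $m_q(a)$ is the class in $H_1(X_0(N),\Z)$ of the path from $0$ to $a/q$.

\subsection*{The distribution of modular symbols}

Mazur and Rubin \cite{MR} studied the statistics of $m_q(a)$ as $a$ varies and $q$ is one large integer. This is the regime which governs the twists of an $L$-function by the characters of conductor $q$. Among their predictions, as recorded in \cite{LS} and \cite{CN}, is \textsl{residual equidistribution}: for a fixed prime $p$, the residues of the symbols modulo $p$ should become uniformly distributed as $q \to \infty$.

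The distribution is well understood when one also averages over all denominators $q \leq Q$. In that setting Petridis and Risager \cite{PR} proved a Gaussian law. Residual equidistribution was proved by Lee and Sun \cite{LS} using transfer operators, and by Constantinescu and Nordentoft \cite{CN} using twisted Eisenstein series.

For a single denominator, the mean was found by Diamantis, Hoffstein, K{\i}ral and Lee \cite{DHKL}. The variance, for $q$ prime, was found by Blomer, Fouvry, Kowalski, Michel, Mili\'cevi\'c and Sawin \cite{BFKMMS}. Residual equidistribution for a single denominator is proved in \cite{CN} in some special cases connected with Eisenstein congruences. In general the Weyl sums of the problem are Kloosterman sums for characters of $\Gamma$ with noncongruence kernel, and no analogue of Weil's bound is available for these.

\subsection*{Statement of the main theorem}

\textbf{Notation:} We write $e(x) = e^{2\pi i x}$. For $s \in \R^d$, we write $\|s\|$ for the distance from $s$ to $\Z^d$ in the maximum norm. The symbol $\E$ denotes an average. Implied constants depend only on $N$ and $f_1, \ldots, f_d$, and so does the meaning of ``$q$ is large''.

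\medskip

For a function $w \colon \F_q^* \to \C$ with $|w| \leq 1$, and for $s \in \R^d/\Z^d$, put
\[ S_q(s;w) = \frac{1}{q-1} \sum_{a \in \F_q^*} w(a) \, e\big(s \cdot m_q(a)\big), \qquad S_q(s) = S_q(s;1). \]
Residual equidistribution asserts that $S_q(s) \to 0$ when $s$ has order $p$. We will prove

\begin{thm}\label{main}
There is a constant $C$ with the following property. Let $q$ be any large prime, let $K \geq 2$, and let $s_1, \ldots, s_K \in \R^d/\Z^d$ satisfy
\begin{equation}\label{sep}
\|s_i - s_j\| \geq C \sqrt{\frac{\log K}{\log q}} \qquad \text{for } i \neq j .
\end{equation}
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item For every $w$ with $|w| \leq 1$,
\[ \sum_{i=1}^K |S_q(s_i;w)|^2 \ll (\log K)^{d/2} . \]
\item For all $b_1, \ldots, b_K \in \C$,
\[ \frac{1}{q-1} \sum_{a \in \F_q^*} \Big| \sum_{i=1}^K b_i \, e\big(s_i \cdot m_q(a)\big) \Big|^2 \ll (\log K)^{d} \sum_{i=1}^K |b_i|^2 . \]
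\end{enumerate}
\end{thm}

In both parts the trivial bound has $K$ in place of the logarithmic factor. Any fixed set of distinct frequencies satisfies (\ref{sep}) once $q$ is large enough.

In section 5 we deduce that for every large prime $q$, the symbols are nearly equidistributed modulo all but very few primes. We stress that this falls short of the conjecture of Mazur and Rubin: the theorem does not decide whether one prescribed prime $p$ is among the exceptions.

The proof has three steps. We first cut the geodesic from $i\infty$ to $a/q$ at its midpoint, which writes $m_q(a)$ as the difference of a function of $a$ and a function of $-1/(Na)$. Next we delete a segment of length $O(\log K)$ around the midpoint. Each of the two remaining pieces is almost invariant under a unipotent subgroup of $\SL_2(\Z)$. Expansion in $\SL_2(\F_q)$ then makes them independent up to an error $O(1/K)$, so that the $K$ exponentials become almost orthogonal. Finally we restore the deleted segment. We know nothing about how it is correlated with the rest, but it typically contributes only $O(\sqrt{\log K})$ to the symbol, and this limits the loss.

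The idea of cutting the continued fraction of $a/q$ near its middle, and coupling the halves by the method of Bourgain and Gamburd \cite{BG}, is due to Moshchevitin, Murphy and Shkredov \cite{MMS}, in their work on Zaremba's conjecture.

\section{The two halves of a modular symbol}

This short section collects the facts about $\lambda$ that we need. Put $Wz = -1/(Nz)$ and $\lambda^*(z) = \lambda(Wz)$. Since $W$ normalises $\Gamma$, the function $\lambda^*$ is, up to an additive constant, of the same kind as $\lambda$.

Both $\lambda$ and $\lambda^*$ are harmonic and have period $1$. They are also Lipschitz for the hyperbolic metric, because $y|f(x+iy)|$ is bounded for every cusp form $f$ of weight $2$.

We write $y_0 = 1/(q\sqrt{N})$. For $a \in \F_q^*$ we put $a^* = -1/(Na) \in \F_q^*$.

\begin{lemma}\label{halves}
We have $m_q(a) = \lambda(a/q + iy_0) - \lambda^*(a^*/q + iy_0)$.
\end{lemma}
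\begin{proof}
Represent $a$ and $a^*$ by integers and put $b = (Naa^*+1)/q$. The matrix
\[ \gamma = \begin{pmatrix} b & a \\ Na^* & q \end{pmatrix} \]
lies in $\Gamma$ and sends $0$ to $a/q$, so $m_q(a) = h(\gamma)$. A direct calculation gives
\[ \gamma W (a^*/q + iy) = a/q + i/(Nq^2 y). \]
Now take $y = y_0$ and use $\lambda(\gamma W z) = h(\gamma) + \lambda^*(z)$.
\end{proof}

The next estimate controls the deleted segment. Its proof is Makarov's moment argument for Bloch functions \cite{Mak}.

\begin{lemma}\label{moments}
For $Y \geq y_0$ we have
\[ \E_{a \in \F_q^*} \big| \lambda(a/q + iy_0) - \lambda(a/q + iY) \big|^{2d} \ll \big(1 + \log(Y/y_0)\big)^{d}. \]
The same holds for $\lambda^*$.
\end{lemma}
\begin{proof}
Let $D(z)$ be one coordinate of $\lambda(z) - \lambda(z+iY)$. This function is harmonic and periodic, and decays exponentially as $y \to \infty$. Cauchy's estimate gives $f_k'(x+iy) \ll y^{-2}$, whence $|\nabla D| \ll \min(y^{-1}, Yy^{-2})$.

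Put $J_n(y) = \int_0^1 D(x+iy)^{2n} dx$. For $n \geq 1$, harmonicity and periodicity give
\[ J_n''(y) = 2n(2n-1) \int_0^1 D^{2n-2} |\nabla D|^2 \, dx . \]
So $J_n$ is convex and tends to $0$, and is therefore nonincreasing. For $1 \leq n \leq d$ we obtain
\begin{align*}
J_n(y_0) = \int_{y_0}^\infty (y - y_0) J_n''(y) \, dy & \ll J_{n-1}(y_0) \int_{y_0}^\infty \min(y^{-1}, Y^2y^{-3}) \, dy \\
& \ll J_{n-1}(y_0) \big(1 + \log(Y/y_0)\big).
\end{align*}
As $J_0 = 1$, this shows that $J_d(y_0) \ll (1 + \log(Y/y_0))^d$.

If $|x - a/q| \leq 1/q$, the Lipschitz property shows that $D(x+iy_0)$ is within $O(1)$ of the corresponding coordinate of $\lambda(a/q+iy_0) - \lambda(a/q+iY)$. The lemma follows.
\end{proof}

\section{Two spectral gaps}

We need one spectral gap to separate the two halves, and another to show that one half oscillates.

\subsection*{Independence of $a$ and $a^*$}

We quote the flattening theorem of Bourgain and Gamburd. Norms of measures are taken with respect to counting measure, and $\nu^{(n)}$ is the $n$th convolution power of $\nu$.

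\begin{thm}\label{flat}
For each $0 < \beta < 3/4$ there is $\epsilon > 0$ such that the following holds for all sufficiently large primes $q$. Let $\nu$ be a symmetric probability measure on $\SL_2(\F_q)$. Suppose that $\|\nu\|_\infty < q^{-\beta}$, that $\|\nu\|_2 > q^{-3/2+\beta}$, and that $\nu^{(2)}(G_0) < q^{-\beta}$ for every proper subgroup $G_0$. Then $\|\nu^{(2)}\|_2 < q^{-\epsilon} \|\nu\|_2$.
\end{thm}
\noindent\textbf{Proof}\\
Bourgain--Gamburd \cite{BG}, Prop.\ 2.

\medskip

Put
\[ u = \begin{pmatrix} 1 & 1 \\ 0 & 1 \end{pmatrix}, \qquad v = \begin{pmatrix} 1 & 0 \\ -N & 1 \end{pmatrix}, \qquad g_j = u^{2j} v^{-2j} . \]
The following is a level $N$ version of the estimates for modular hyperbolas in \cite{Shk} and \cite{MMS}. We include the deduction from Thm.\ \ref{flat}, which follows \cite{BG}, because the uniformity in $L$ is essential for us.

\begin{prop}\label{gap}
Put $\theta = 10^{-5}$. There is an absolute constant $\kappa > 0$ with the following property. If $q$ is a large prime and $\max(81, 3N) \leq L \leq q^{\theta}$, then the operator
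\[ T F = \frac{1}{L} \sum_{j=1}^{L} F \circ g_j \]
has norm at most $L^{-\kappa}$ on the functions of mean zero in $\ell^2(\PP^1(\F_q))$.
\end{prop}
\begin{proof}
The matrices $x = u^2$ and $y = v^2$ freely generate a free group, by the ping-pong lemma. The elements $c_i = x^i y x^{-i-1}$, for $i \in \Z$, are a free basis of the kernel of the homomorphism to $\Z$ which sends $x$ and $y$ to $1$. Moreover $g_j^{-1} = c_0 c_1 \cdots c_{j-1}$. Hence $g_1, \ldots, g_L$ are a free basis of a group $\mathcal{F}$. We measure word length in this basis.

The absolute row sums of $g_j^{\pm 1}$ are at most $(3NL)^2 \leq L^4$. Put $\ell = \lfloor \theta \log q / \log L \rfloor \geq 1$, so that $q^{\theta/2} \leq L^{\ell} \leq q^{\theta}$. A word of length at most $9600\ell$ has entries of size at most $q^{0.384}$. Therefore
\begin{equation}\label{girth}
\text{no nontrivial word of length at most $9600\ell$ is trivial modulo $q$.}
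\end{equation}

Let $\nu$ be the law of $g_i g_j^{-1}$, where $i$ and $j$ are independent and uniform in $\{1, \ldots, L\}$. By Kesten \cite{Kes}, the uniform measure on the $2L$ elements $g_j^{\pm 1}$ acts on $\ell^2(\mathcal{F})$ with norm $\sqrt{2L-1}/L$. The uniform measure on the $g_j$ is pointwise at most twice that measure, so $\nu$ acts with norm at most $8/L$. Thus
\begin{equation}\label{kesten}
\nu^{(n)}(g) \leq (8/L)^n \leq L^{-n/2} \qquad \text{for all } g \in \mathcal{F}.
\end{equation}
Let $\nu_0$ be the image of $\nu^{(\ell)}$ in $\SL_2(\F_q)$. By (\ref{girth}) and (\ref{kesten}), we have $\|\nu_0\|_\infty \leq q^{-\theta/4}$.

Now let $G_0$ be a proper subgroup of $\SL_2(\F_q)$. By Dickson's classification, $G_0$ is metabelian or has exponent dividing $120$. So it satisfies the law
\[ \big[ \, [A^{120},B^{120}] , \; A^{120} [A^{120},B^{120}] A^{-120} \, \big] = 1, \]
whose left hand side is a nontrivial word of length at most $2400$ in $A$ and $B$.

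Two noncommuting elements of $\mathcal{F}$ generate a free group of rank $2$. So (\ref{girth}) shows that the words of length at most $4\ell$ which reduce into $G_0$ commute with one another. They therefore lie in a cyclic subgroup, and there are at most $8\ell + 1$ of them. Hence
\[ \nu_0^{(2)}(G_0) \leq (8\ell+1) L^{-\ell} \leq L^{-\ell/2} \leq q^{-\theta/4} . \]
Since $\nu_0$ is symmetric, every coset $gG_0$ has mass at most $\nu_0^{(2)}(G_0)^{1/2} \leq q^{-\theta/8}$. This bound, and the bound for $\|\nu_0\|_\infty$, pass to all convolution powers of $\nu_0$.

We may therefore apply Thm.\ \ref{flat} repeatedly with $\beta = \theta/9$. Convolution does not increase the $\ell^2$-norm, so there is an absolute constant $k$ such that
\[ \big\| \nu_0^{(2^k)} \big\|_2 \leq q^{-3/2+\beta}. \]

The square $\Lambda$ of the norm in the statement is an eigenvalue of $\nu$ in some nontrivial irreducible representation of $\SL_2(\F_q)$. Such a representation occurs at least $(q-1)/2$ times in the regular representation. Taking traces there, we find
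\[ \frac{q-1}{2} \, \Lambda^{2^{k+1}\ell} \leq q^3 \, \big\| \nu_0^{(2^k)} \big\|_2^2 \leq q^{2\beta} . \]
Thus $\Lambda^{2^{k+1}\ell} \leq q^{-1/2} \leq L^{-\ell/2}$, and we can take $\kappa = 2^{-k-3}$.
\end{proof}

\begin{lemma}\label{indep}
Let $q$ and $L$ be as in Prop.\ \ref{gap}. Let $F_1, F_2 \colon \F_q \to \C$ satisfy $|F_i| \leq 1$ and $|F_i(a+1) - F_i(a)| \leq \eta$ for all $a$. Then
\[ \E_{a \in \F_q^*} F_1(a) F_2(a^*) = (\E F_1)(\E F_2) + O\big(L\eta + L^{-\kappa} + q^{-1}\big). \]
\end{lemma}
\begin{proof}
Set $F_i(\infty) = 0$ and $G = F_2 \circ W$. Averaging over $\PP^1(\F_q)$ instead of $\F_q$ or $\F_q^*$ costs $O(1/q)$.

As M\"obius transformations, $Wv = uW$. So $F_1$ changes by at most $\eta$ under $u$, and $G$ changes by at most $\eta$ under $v$. For $j \leq L$ this gives
\[ \E \, F_1 G = \E \, (F_1 \circ u^{2j})(G \circ v^{2j}) + O(L\eta) = \E \, (F_1 \circ g_j) \, G + O(L\eta). \]
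Average over $j$ and apply Prop.\ \ref{gap}.
\end{proof}

\subsection*{Oscillation of one half}

For $s \in \R^d$, let $\mathcal{H}_s$ be the Hilbert space of functions $\Phi$ on $\HH$ such that
\[ \Phi(\gamma z) = e\big(s \cdot h(\gamma)\big) \Phi(z) \qquad \text{for all } \gamma \in \Gamma \]
and $|\Phi|^2$ is integrable over $\Gamma \backslash \HH$. The following quadratic lower bound is standard in the spectral theory of these spaces (compare Phillips--Sarnak \cite{PS}). We give a direct proof.

\begin{lemma}\label{bottom}
The spectrum of the Laplacian on $\mathcal{H}_s$ lies in $[c\|s\|^2, \infty)$, where $0 < c \leq 1$ is independent of $s$.
\end{lemma}
\begin{proof}
Let $\Phi \in \mathcal{H}_s$ have finite energy $\mathcal{E} = \int_{\Gamma \backslash \HH} |\nabla \Phi|^2$. Choose $\gamma_1, \ldots, \gamma_d \in \Gamma$ which $h$ sends to the standard basis of $\Z^d$. Fix a disc $B_0 \subset \HH$, and a larger disc $B$ containing $B_0$ and all the $\gamma_k B_0$.

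Let $\phi$ be the mean of $\Phi$ over $B$. Poincar\'e's inequality gives $\int_B |\Phi - \phi|^2 \ll \mathcal{E}$. Comparing $B_0$ with $\gamma_k B_0$, we get
\[ \big|e\big(s \cdot h(\gamma_k)\big) - 1\big|^2 \, |\phi|^2 \ll \mathcal{E} \qquad \text{for each } k. \]
Hence $\|s\|^2 \int_B |\Phi|^2 \ll \mathcal{E}$.

The function $|\Phi|$ is $\Gamma$-invariant and has energy at most $\mathcal{E}$. The ordinary Laplacian of $\Gamma \backslash \HH$ has a spectral gap, so $|\Phi|$ is within $O(\mathcal{E}^{1/2})$ of a constant in $L^2(\Gamma \backslash \HH)$. Restricting to $B$, we see that the square of this constant is $\ll \mathcal{E} + \int_B |\Phi|^2$. Altogether $\|s\|^2 \int_{\Gamma \backslash \HH} |\Phi|^2 \ll \mathcal{E}$.
\end{proof}

Put $I_s(y) = \int_0^1 e\big(s \cdot \lambda(x+iy)\big) \, dx$. It will be enough to bound $I_s$ at a suitable random height.

\begin{lemma}\label{height}
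Let $2 \leq H \leq q^{1/2}$. There is a random variable $Y$, with values in $[H/q, H^2/q]$, such that for all $s \in \R^d$,
\[ \E \, I_s(Y) \ll q^{-c\|s\|^2/2} + H^{-1/2} . \]
\end{lemma}
\begin{proof}
Put $r = \log(q/H) \geq \frac12 \log q$. Let $\vartheta$ be uniform in $[0,\pi]$ and put
\[ \rho = e^{r} \cos^2 \vartheta + e^{-r} \sin^2 \vartheta . \]
A uniformly chosen point on the hyperbolic circle of radius $r$ about $x + iy$ has imaginary part $y/\rho$.

Let $A_r$ be the operator on $\mathcal{H}_s$ which averages over these circles. It is a function of the Laplacian, with value $\psi(\sigma) = \E \, \rho^{-\sigma}$ at the spectral parameter $\sigma(1-\sigma)$; see \cite{Iwa}, Chap.\ 1.

Put $\sigma_0 = c\|s\|^2 \leq 1/4$. By Lemma \ref{bottom} we may assume that $\sigma_0 \leq \mathrm{Re}\, \sigma \leq 1/2$. On the real axis $\psi$ is convex and satisfies $\psi(\sigma) = \psi(1-\sigma)$, so it is nonincreasing on $[0,1/2]$. Therefore
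\[ \|A_r\| \leq \psi(\sigma_0) \leq e^{-\sigma_0 r} \, \E \, |\cos \vartheta|^{-1/2} \ll e^{-\sigma_0 r}. \]

Apply this to $\Phi = e(s \cdot \lambda) \in \mathcal{H}_s$, whose norm does not depend on $s$. Let $y_1$ be uniform in $[1,2]$ and independent of $\vartheta$. Since $\Phi$ is periodic,
\[ \E \, I_s(y_1/\rho) = \int_1^2 \int_0^1 A_r \Phi(x+iy) \, dx \, dy \ll \|A_r \Phi\| \ll q^{-c\|s\|^2/2}. \]

We always have $y_1/\rho \geq H/q$. If $y_1/\rho > H^2/q$ then $\cos^2 \vartheta < 2/H$, which has probability $O(H^{-1/2})$. So we can take $Y = \min(y_1/\rho, H^2/q)$.
\end{proof}

\section{Proof of the main theorem}

Choose $C \geq 2$ with $cC^2 \geq 2$, and represent the $s_i$ by points of $[-\frac12,\frac12]^d$. Condition (\ref{sep}) implies that $K \leq (\log q)^{d/2}$. Put
\[ L = \max\big(81, \, 3N, \, \lceil K^{1/\kappa} \rceil\big), \qquad H = K^2 L . \]
Then $\log H \ll \log K$. Also $L \leq q^{\theta}$ and $H \leq q^{1/2}$, because $q$ is large.

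\subsection*{Deleting the middle segment}

Let $a$ be uniform in $\F_q^*$, and let $Y$ be the random height of Lemma \ref{height}, chosen independently of $a$. In this section $\E$ averages over both. Define random vectors in $\R^d$ by
\[ U = \lambda(a/q + iY) - \lambda^*(a^*/q + iH/q), \qquad V = m_q(a) - U . \]

\begin{lemma}\label{outer}
For $i \neq j$ we have $\E \, e\big((s_i - s_j) \cdot U\big) \ll 1/K$.
\end{lemma}
\begin{proof}
Put $s = s_i - s_j \in [-1,1]^d$. For a fixed value of $Y$, consider the functions
\[ F_1(a) = e\big(s \cdot \lambda(a/q+iY)\big), \qquad F_2(a) = e\big(-s \cdot \lambda^*(a/q+iH/q)\big). \]
At a height of at least $H/q$, a horizontal step of length $1/q$ has hyperbolic length at most $1/H$. So Lemma \ref{indep} applies with $\eta \ll 1/H$. For the same reason, the mean of $F_1$ is $I_s(Y) + O(1/H)$.

The function $F_2$ does not depend on $Y$. Averaging over $Y$ and using Lemma \ref{height}, we get
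\[ \E \, e(s \cdot U) \ll q^{-c\|s\|^2/2} + H^{-1/2} + L/H + L^{-\kappa} + q^{-1}. \]
The first term is at most $K^{-cC^2/2} \leq 1/K$, by (\ref{sep}). The other terms are at most $1/K$, by the choice of $L$ and $H$.
\end{proof}

Given $b = (b_1, \ldots, b_K) \in \C^K$, write $|b|^2 = \sum |b_i|^2$ and
\[ g(x) = \sum_{i=1}^K b_i \, e(s_i \cdot x) \qquad (x \in \R^d). \]
For $n \in \Z^d$, let $G_n$ be the maximum of $|g(U+x)|$ over the cube $x \in n + [0,1]^d$.

\begin{lemma}\label{cubes}
We have $\E \, G_n^2 \ll |b|^2$, uniformly in $n$.
\end{lemma}
\begin{proof}
For any fixed $x \in \R^d$, we expand the square and use Lemma \ref{outer}:
\[ \E \, |g(U+x)|^2 \ll |b|^2 + \frac{1}{K} \Big( \sum_i |b_i| \Big)^2 \ll |b|^2 . \]
For $J \subseteq \{1, \ldots, d\}$, let $\partial_J$ be the product of the derivatives $\partial/\partial x_k$ with $k \in J$. Then $\partial_J g$ has the same shape as $g$, with coefficients $O(|b_i|)$. So it satisfies the same estimate.

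Applying the fundamental theorem of calculus in each variable, we have
\[ G_n^2 \ll \sum_{J} \int_{n + [0,1]^d} |\partial_J g(U+x)|^2 \, dx . \]
Now take expectations.
\end{proof}

\subsection*{Restoring the middle segment}

By Lemma \ref{halves},
\[ V = \big[ \lambda(a/q+iy_0) - \lambda(a/q+iY) \big] - \big[ \lambda^*(a^*/q+iy_0) - \lambda^*(a^*/q+iH/q) \big]. \]
Both $Y/y_0$ and $H/(qy_0)$ lie between $1$ and $H^2\sqrt{N}$. The Lipschitz property and Lemma \ref{moments} therefore give, respectively,
\begin{equation}\label{middle}
|V| \ll \log K \qquad \text{and} \qquad \E \, |V|^{2d} \ll (\log K)^d .
\end{equation}

Let $\Omega_n$ be the event $V \in n + [0,1)^d$, and let $\pi_n$ be its probability. Since $m_q(a) = U + V$, we have
\begin{equation}\label{dominate}
|g(m_q(a))| \leq G_n \qquad \text{on } \Omega_n .
\end{equation}
This is a pointwise statement, so it requires no independence between $U$ and $V$.

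By the first bound in (\ref{middle}), only $O((\log K)^d)$ of the events $\Omega_n$ are nonempty. Summing Lemma \ref{cubes} over these $n$ gives
\[ \E \, |g(m_q(a))|^2 \ll (\log K)^d \, |b|^2, \]
which is part (ii).

For part (i), we use (\ref{dominate}), the Cauchy--Schwarz inequality and Lemma \ref{cubes}:
\[ \E \, |g(m_q(a))| \leq \sum_n \pi_n^{1/2} \big(\E \, G_n^2\big)^{1/2} \ll |b| \sum_n \pi_n^{1/2} . \]
Put $R = \sqrt{\log K}$. By the second bound in (\ref{middle}),
\[ \Big( \sum_n \pi_n^{1/2} \Big)^2 \leq \sum_n \pi_n \big(1 + |n|/R\big)^{2d} \cdot \sum_n \big(1 + |n|/R\big)^{-2d} \ll R^d . \]
Finally, take $b_i = \overline{S_q(s_i;w)}$. Then
\[ |b|^2 = \E \, w(a) \, g(m_q(a)) \leq \E \, |g(m_q(a))| \ll R^{d/2} \, |b| . \]
Hence $|b|^2 \ll R^d = (\log K)^{d/2}$, and Theorem \ref{main} is proved. \qed

\medskip

\noindent\textbf{Remark:} The weight $w$ is arbitrary. Taking it to be an indicator function restricts $a/q$ to an interval, or to any other subset. Taking $w(a) = e((ma + na^*)/q)$ gives the Kloosterman sums of modulus $q$ for the cusps $\infty$ and $0$ and the characters $e(s_i \cdot h)$, uniformly in $m$ and $n$.

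\section{Applications and future work}

For an integer $M \geq 2$, let $\mu_{q,M}$ be the law of $m_q(a)$ modulo $M$, where $a$ is uniform in $\F_q^*$. We measure its distance from the uniform law by
\[ \Delta_q(M) = \sum_{r \in (\Z/M\Z)^d} \big| \mu_{q,M}(r) - M^{-d} \big| . \]
Parseval's identity and the Cauchy--Schwarz inequality give
\begin{equation}\label{parseval}
M^d \sum_r \mu_{q,M}(r)^2 = \sum_{Ms = 0} |S_q(s)|^2 , \qquad \Delta_q(M)^2 \leq \sum_{Ms = 0, \; s \neq 0} |S_q(s)|^2 .
\end{equation}

Our first application has no exceptional moduli.

\begin{cor}\label{brun}
Let $q$ be a large prime and let $2 \leq M \leq (\log q)^{1/3}$. Then
\[ \max_r \mu_{q,M}(r) \ll \frac{(\log M)^d}{M^d} \qquad \text{and} \qquad \sum_r \mu_{q,M}(r)^2 \ll \frac{(\log M)^{d/2}}{M^d}. \]
In particular, the symbols with denominator $q$ occupy $\gg M^d/(\log M)^{d/2}$ residue classes.
\end{cor}
\begin{proof}
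The $K = M^d$ points of $\R^d/\Z^d$ killed by $M$ are at mutual distance at least $1/M$, so they satisfy (\ref{sep}).

For the first bound, apply Thm.\ \ref{main} (ii) with $b_i = M^{-d} e(-s_i \cdot r)$. The inner sum is then the indicator function of the class $r$. The second bound follows from Thm.\ \ref{main} (i) and (\ref{parseval}). The last claim follows from the second bound by the Cauchy--Schwarz inequality.
\end{proof}

Thus the plus symbol of an elliptic curve is nonzero modulo $p$ for a proportion $1 - O(p^{-1}\log p)$ of the fractions $a/q$. This holds for each $p$ and every sufficiently large prime $q$. The conjectured proportion is $1 - p^{-1}$.

Next we show that the conjecture can fail for only very few primes at a time.

\begin{cor}\label{most}
Let $0 < \varepsilon < 1$ and $P \geq 3$.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item Let $q$ be a large prime. The number of primes $p \leq (\log q)^{1/5}$ such that $|S_q(s)| \geq \varepsilon$ for some $s$ of order $p$ is
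\[ \ll \varepsilon^{-2} \big(\log(2/\varepsilon)\big)^{d/2} . \]
\item If $q$ is a large prime and $P \leq (\log q)^{1/5}$, then
\[ \sum_{p \leq P} \Delta_q(p)^2 \ll (\log P)^{d/2} . \]
\item Let $q$ be any prime which is sufficiently large in terms of $P$. The number of primes $p \leq P$ with $\Delta_q(p) \geq \varepsilon$ is
\[ \ll \varepsilon^{-2} \big( \log\log P + \log(2/\varepsilon) \big) . \]
\end{enumerate}
\end{cor}
\begin{proof}
There are at most $P^{d+1}$ points of prime order at most $P$ in $\R^d/\Z^d$, and they are at mutual distance at least $P^{-2}$. If $P \leq (\log q)^{1/5}$, every set of such points therefore satisfies (\ref{sep}).

If $K \geq 2$ of them have $|S_q(s)| \geq \varepsilon$, then Thm.\ \ref{main} (i) gives $K\varepsilon^2 \ll (\log K)^{d/2}$. This proves (i). Applying the theorem to all of them, and using (\ref{parseval}), proves (ii).

For (iii), let $p_1, \ldots, p_k \leq P$ be the primes in question, and assume that $k \geq 1$. Let $M \leq P^k$ be their product. We may suppose that $q$ is so large that Cor.\ \ref{brun} applies to $M$.

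Write $\mathcal{D}(\mu)$ for the relative entropy of a law $\mu$ with respect to the uniform law. By Jensen's inequality and Cor.\ \ref{brun},
\[ \mathcal{D}(\mu_{q,M}) \leq \log \Big( M^d \sum_r \mu_{q,M}(r)^2 \Big) \leq \frac{d}{2} \log (k \log P) + O(1). \]
On the other hand, the $\mu_{q,p_i}$ are the marginals of $\mu_{q,M}$, by the Chinese remainder theorem. Subadditivity of entropy and Pinsker's inequality give
\[ \mathcal{D}(\mu_{q,M}) \geq \sum_{i=1}^k \mathcal{D}(\mu_{q,p_i}) \geq \frac{k\varepsilon^2}{2}. \]
So $k\varepsilon^2 \leq d \log k + d \log\log P + O(1)$, and (iii) follows.
\end{proof}

We can also fix $p$ and vary the cohomology class. For $\xi \in \PP^{d-1}(\F_p)$, let $\Delta_q(p,\xi)$ be the $\ell^1$-distance between the law of $\xi \cdot m_q(a)$ in $\F_p$ and the uniform law. This does not depend on the vector chosen to represent $\xi$.

\begin{cor}\label{classes}
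Let $q$ be a large prime. For every prime $p \leq (\log q)^{1/3}$,
\[ \sum_{\xi \in \PP^{d-1}(\F_p)} \Delta_q(p,\xi)^2 \ll (\log p)^{d/2} . \]
\end{cor}
\begin{proof}
As in (\ref{parseval}), we have $\Delta_q(p,\xi)^2 \leq \sum_{j=1}^{p-1} |S_q(j\xi/p)|^2$. Each point of order $p$ occurs for exactly one $\xi$. Now apply Thm.\ \ref{main} (i).
\end{proof}

For an elliptic curve and an odd prime $p$, there are $p+1$ nonzero linear combinations of the plus and minus symbols modulo $p$, up to scaling. By Cor.\ \ref{classes}, all but $O(\varepsilon^{-2}\log p)$ of them are within $\varepsilon$ of equidistribution.

Two questions remain open. The first is to treat composite denominators. We used primality seriously only in Prop.\ \ref{gap}, and Zhang \cite{Zha} has recently given expansion results for $\SL_2(\Z/q\Z)$ which may serve in its place.

The second is to remove the exceptional primes from Cor.\ \ref{most}, which would prove residual equidistribution along the primes. This seems to need a further idea. Our argument uses only the size of the middle segment, and so it cannot exclude that this segment is correlated with the other two modulo a particular small prime.

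\end{document}
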